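\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\vb}{\mathrm{vb}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hier}{\mathcal{H}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Virtual homology of limit groups via mod 2 cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fruchter and Morales showed that a finitely generated residually free group, or a hyperbolic graph of free groups with cyclic edge groups, has infinite virtual second Betti number unless it is free, free abelian or a surface group. They also computed the higher virtual Betti numbers of limit groups. We give a short proof of their theorem, over every field. The original proof rests on Wilton's surface subgroup theorem. We construct the surfaces directly, by counting mod 2 cycles in Whitehead graphs. No JSJ theory, cube complexes or quasiconvexity are needed in this construction or in the passage from surfaces to homology.
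\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes an elementary way of producing homology in finite covers. We apply it to two families: finitely generated \textbf{residually free groups}, and \textbf{HGFC-groups}, which is the name given in \cite{FM} to hyperbolic fundamental groups of finite graphs of finitely generated free groups with cyclic edge groups. For us a \emph{cyclic} edge group is trivial or infinite cyclic. A \emph{surface group} is the fundamental group of a closed connected surface with $\chi\le 0$, and a \emph{limit group} is a finitely generated fully residually free group.

\begin{defn}
For a group $G$ and a field $k$, put $b_n^k(G)=\dim_k H_n(G;k)$. The \emph{virtual $n$-th Betti number} $\vb_n^k(G)$ is the supremum of $b_n^k(H)$ over the finite-index subgroups $H\le G$. We omit the superscript when $k=\Q$.
\end{defn}

\subsection{The classification by virtual Betti numbers}
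Our aim is a simpler proof of the main theorem of Fruchter and Morales \cite[Theorem A]{FM}.

\begin{mainthm}[Theorem \ref{main2}]\label{main}
Let $k$ be a field, and let $G$ be an HGFC-group or a finitely generated residually free group.
\begin{enumerate}
\item $\vb_2^k(G)=0$ if and only if $G$ is free.
\item $\vb_2^k(G)=1$ if and only if $G$ is a surface group.
\item For $d\ge 3$, $\vb_2^k(G)=\binom d2$ if and only if $G\cong\Z^d$.
\item In all other cases $\vb_2^k(G)=\infty$.
\end{enumerate}
If $G$ is a limit group and $n\ge3$, then $\vb_n^k(G)$ is $0$ when $\cd(G)<n$, is $\binom dn$ when $G\cong\Z^d$ with $d\ge n$, and is infinite otherwise.
\end{mainthm}

The value $\binom dn$ is misprinted as $\binom d2$ in the statement in \cite{FM}, and is given correctly in the proof there. That paper goes on to apply the theorem to profinite rigidity; we do not revisit the applications.

The proof in \cite{FM} starts from Wilton's theorem that one-ended HGFC-groups contain surface subgroups \cite{Wil18}. It enlarges a surface subgroup to a free product using \cite{Arz}. It then moves homology into finite-index subgroups using the virtual retractions of \cite{Wil08,BW,HsuWise,HagWise}. We use none of these results. Beyond textbook material, we need only the four facts in Subsection \ref{inputs}: Marshall Hall's theorem, Baumslag's criterion for limit groups, the cyclic hierarchy of a limit group, and the separability of cyclic subgroups of HGFC-groups. All four also underlie the original proof.

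\subsection{Surfaces from mod 2 cycles}
Residually free groups containing $\Z^2$ are handled by a direct argument with maps to free groups (Proposition \ref{abelian}). The remaining groups lie in the class $\Hier$ of groups built from finitely generated free groups by finitely many amalgamated products and HNN extensions over cyclic subgroups.

\begin{mainthm}[Theorem \ref{hier2}]\label{hier}
Let $G\in\Hier$, and suppose that the cyclic subgroups of $G$ are separable. Then $G$ is free, or $G$ is a surface group, or $\vb_2(G)=\infty$.
\end{mainthm}

The difficulty is to find any rational second homology at all. Here is the idea. Consider a graph with a family of loops whose Whitehead graphs have no cut vertices. Linear algebra over $\F_2$ shows that every cycle in a Whitehead graph extends, in some finite cover, to a family of lifted loops crossing each edge an even number of times. Among all such even families, choose one that visits the most vertices per unit of degree. If it were not a surface, then in a further cover it would split into two even families that touch. Pulling these apart would create more vertices. So it is a surface.

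\subsection{Earlier work}
The closest precedent is Wilton's proof in \cite{Wil18}. We take from it the language of graph pairs, the unfolding form of Whitehead's lemma \cite{Whi} (see also \cite{LW}), and the plan of finding an extremal object by linear programming, which goes back to Calegari \cite{Cal09}. Wilton maximises the normalised negative Euler characteristic over irreducible pairs. He then analyses a maximiser through its relative JSJ decomposition and the methods of \cite{Wil12}. To our knowledge, the new ingredients here are Lemma \ref{uniform} and the vertex count in Theorem \ref{surface}, which replace that analysis.

Gluing surfaces along edge groups is as in \cite{Cal08,KW}, and equations like \eqref{match} appear for circuits in \cite{KO}. Homology over finite fields was used in a different way to detect free factors in \cite{GJ}. Lemma \ref{split} is a variant of \cite[Lemma 2.2]{FM}, proved by the classical method of compatible finite quotients \cite{GB}.

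\section{Preliminaries}

\subsection{Graph pairs and unfolding}
Graphs are finite and may be disconnected. Maps of graphs take vertices to vertices and edges to edges, and an \emph{immersion} is a locally injective map. A finite cover may be disconnected, but it has the same number of sheets over every point.

\begin{defn}
A \emph{graph pair} $(\Gamma,C)$ is a surjective immersion $C\to\Gamma$, where $C$ is a non-empty disjoint union of subdivided circles. The vertices of $C$ above a vertex $x$ are the \emph{corners} at $x$. The edges of $C$ above an edge $e$ are the \emph{strands} of $e$. The \emph{Whitehead graph} $W_x$ has a vertex for each half-edge of $\Gamma$ at $x$. Its edges are the corners at $x$, each joining the two half-edges that $C$ uses at that corner.
\end{defn}

The graph $W_x$ has no loops and no isolated vertices. If $h$ is a half-edge of $e$, then the corners incident to $h$ correspond bijectively to the strands of $e$. A finite cover $\wh\Gamma\to\Gamma$ gives a pair $(\wh\Gamma,\wh C)$, where $\wh C=\wh\Gamma\times_\Gamma C$, with the same Whitehead graphs.

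Suppose that we match the components of $C$ in pairs and attach an annulus to $\Gamma$ along each pair. The result is a graph of spaces with free vertex groups and infinite cyclic edge groups, so each component has non-trivial torsion-free fundamental group. If every $W_x$ is a circle, then the result is a closed surface, and these groups are surface groups.

Call $(\Gamma,C)$ \emph{reduced} if there is no vertex $x$ whose corners can be partitioned into non-empty sets $P$ and $Q$ with at most one vertex of $W_x$ incident to both.

\begin{lemma}\label{unfold}
Every pair $(\Gamma,C)$ has an \emph{unfolding}: a reduced pair $(\Gamma^*,C)$ with a map $\Gamma^*\to\Gamma$ that commutes with the maps from $C$, and that extends to a homotopy equivalence once finitely many arcs are attached to $\Gamma^*$. Components of $\Gamma$ that are already reduced are left unchanged.
\end{lemma}

\begin{proof}
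Given a partition $P\sqcup Q$ at $x$ as above, replace $x$ by two vertices $x_P$ and $x_Q$. Attach each half-edge incident only to $P$ to $x_P$, and each half-edge incident only to $Q$ to $x_Q$. If a half-edge $h$ is incident to both, replace its edge by two edges, one starting at $x_P$ and one at $x_Q$, with a common other endpoint. Divide the strands between them according to their corners at $h$.

This gives a pair $(\Gamma',C)$. If there is no such $h$, then $\Gamma'\to\Gamma$ identifies two vertices, which up to homotopy is the attachment of an arc. Otherwise it folds together two edges with a common terminal vertex and distinct initial vertices, and is a homotopy equivalence. Each step adds a vertex. The graph never has more vertices than $C$, so the process stops.
\end{proof}

We record two consequences. First, $H_1(\Gamma^*;\F_2)\to H_1(\Gamma;\F_2)$ is injective. Second, every finite cover of $\Gamma^*$ is pulled back from a finite cover of $\Gamma$, since it extends over the attached arcs.

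\begin{lemma}\label{reduced}
Let $(\Gamma,C)$ be reduced, and let $x$ be a vertex of $\Gamma$.
\begin{enumerate}
\item $W_x$ is connected, and so is $W_x-h$ for every vertex $h$ of $W_x$.
\item If $W_x$ has a bridge, then the component of $\Gamma$ containing $x$ is a circle, and its preimage in $C$ maps to it homeomorphically.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W_x$ or $W_x-h$ were disconnected, the corners meeting one component would form one side of a forbidden partition. This proves (1). If a side of a bridge contained a corner, the corners on that side would do the same. So in (2) the graph $W_x$ is a single edge, and the edges of $\Gamma$ at $x$ have one strand each. The Whitehead graphs at the neighbours of $x$ then have vertices of valence one, hence bridges. Repeating the argument proves (2).
\end{proof}

A reduced pair is \emph{irreducible} if none of its Whitehead graphs has a bridge.

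\subsection{Results on free, residually free and HGFC-groups}\label{inputs}
A subgroup is \emph{separable} if it is an intersection of finite-index subgroups. We quote the following four theorems.

\begin{thm}[M.~Hall \cite{Hall}; see \cite{Sta}]\label{hall}
A finitely generated subgroup of a finitely generated free group is separable, and is a free factor of a finite-index subgroup.
\end{thm}

\begin{thm}[B.~Baumslag \cite{BB}]\label{baumslag}
A finitely generated residually free group that does not contain $F_2\times\Z$ is a limit group.
\end{thm}

\begin{thm}[Kharlampovich--Myasnikov \cite{KM}, Sela \cite{Sela}; see also \cite{Gui}]\label{sela}
Every limit group is built from finitely generated free abelian groups by finitely many amalgamated products and HNN extensions over cyclic subgroups.
\end{thm}

These references also allow free and surface groups as building blocks, but such groups can themselves be built in this way.

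\begin{thm}[{Wise \cite[Theorem 5.1]{Wise}}]\label{wise}
Cyclic subgroups of HGFC-groups are separable.
\end{thm}

The residually free counterpart that we need is immediate.

\begin{lemma}\label{rfsep}
If $G$ is finitely generated, residually free and does not contain $\Z^2$, then its cyclic subgroups are separable.
\end{lemma}

\begin{proof}
Let $g\notin\langle c\rangle$. If $[g,c]\ne1$, choose a homomorphism $f$ to a free group with $f([g,c])\ne1$. Otherwise $\langle g,c\rangle$ is infinite cyclic, and we choose $f$ injective on it. In both cases $f(g)\notin\langle f(c)\rangle$, and Theorem \ref{hall} applies.
\end{proof}

\subsection{Separability and cyclic splittings}
Suppose that the cyclic subgroups of $G$ are separable, a property inherited by subgroups. Given $c\in G$ of infinite order and $m\ge1$, there is a finite-index normal subgroup $N$ with $c^i\notin\langle c^m\rangle N$ for $0<i<m$. It satisfies
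\begin{equation}\label{order}
N\cap\langle c\rangle\le\langle c^m\rangle,
\end{equation}
so $m$ divides the order of $c$ in $G/N$.

By the transfer, rational Betti numbers do not decrease on passing to a finite-index subgroup. In particular, $\vb_2$ does not change.

\begin{lemma}\label{split}
Let $A$ be a vertex group in a splitting of $G$ as a finite graph of groups with cyclic edge groups. Suppose that $\vb_2(A)>0$ and that the cyclic subgroups of $G$ are separable. Then $G=A$ or $\vb_2(G)=\infty$.
\end{lemma}

\begin{proof}
Starting from $A$ and adding one edge at a time, we reduce to the cases $G=A*_EB$ with $B\ne E$, and $G=A*_E$. Note that $A\neq E$, since $A$ is not cyclic.

Choose a normal subgroup $A_0\le A$ of finite index $m$ with $b_2(A_0)>0$. By \eqref{order} there is a finite-index normal subgroup $N\le G$ such that $N\cap E$ consists of $m$-th powers of elements of $E$. In the amalgamated case, shrink $N$ so that $EN$ contains neither $A$ nor $B$.

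Put $A_1=A_0\cap N$, and $B_1=B\cap N$ in the amalgamated case. Since $A_0$ contains all $m$-th powers in $A$, these subgroups meet each copy of the edge group exactly where $N$ does. Hence $G$ maps onto an amalgam $\overline G$ of $A/A_1$ and $B/B_1$, or an HNN extension $\overline G$ of $A/A_1$, over $E/(E\cap N)$. This is a non-trivial splitting with finite vertex groups, so $\overline G$ is infinite and virtually free.

Take a torsion-free normal subgroup of $\overline G$ of arbitrarily large finite index $q$, and let $H$ be its preimage in $G$. Then $H\cap A=A_1$, so the induced splitting of $H$ has $q/[A:A_1]$ vertex groups conjugate to $A_1$. Its edge groups have trivial $H_2$, and the Mayer--Vietoris sequence gives
\[
b_2(H)\ \ge\ \frac{q}{[A:A_1]}\,b_2(A_1)\ \ge\ \frac{q}{[A:A_1]}.\qedhere
\]
\end{proof}

\section{Finding surfaces with mod 2 cycles}\label{surfaces}

Let $(\Gamma,C)$ be a graph pair. A union $D$ of components of $C$ is \emph{even} if it contains an even number of strands of every edge. Equivalently, $D$ represents zero in $H_1(\Gamma;\F_2)$. The pair is \emph{even} if $C$ is. By the first consequence of Lemma \ref{unfold}, an unfolding of an even pair is even.

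Let $Z_x$ be the $\F_2$-vector space of sets of corners at $x$ that meet every vertex of $W_x$ an even number of times. This is the cycle space of $W_x$. Let $Z_e$ be the $\F_2$-vector space of sets of strands of $e$ of even size. For a half-edge $h$ of $e$ at $x$, keeping only the corners incident to $h$ gives a linear map
\[
r_h\colon Z_x\longrightarrow Z_e .
\]
Suppose that $(\wh\Gamma,\wh C)$ is a cover, $D\subseteq\wh C$ is even, and $y$ is a vertex above $x$. The \emph{type} of $y$ is the set of corners at $x$ whose lifts at $y$ lie in $D$. It is an element of $Z_x$.

\begin{lemma}\label{uniform}
If $(\Gamma,C)$ is reduced, then there are a finite cover $(\wh\Gamma,\wh C)$ and an even $D\subseteq\wh C$ such that, for each vertex $x$, all elements of $Z_x$ occur equally often as types of vertices above $x$.
\end{lemma}

\begin{proof}
Each $r_h$ is surjective. Indeed, $Z_e$ is spanned by sets of two strands, and the two corresponding corners at $h$ can be completed to a circuit by a path in the connected graph $W_x-h$.

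Let $\Omega=\prod_xZ_x$. Consider an edge $e$ from $x$ to $x'$, with half-edges $h$ and $h'$. The maps $\omega\mapsto r_h(\omega_x)$ and $\omega\mapsto r_{h'}(\omega_{x'})$ are linear surjections $\Omega\to Z_e$, so all their fibres have the same size. Hence there is a permutation $\sigma_e$ of $\Omega$ with
\begin{equation}\label{perm}
r_{h'}\big((\sigma_e\omega)_{x'}\big)=r_h(\omega_x)\qquad\text{for all }\omega\in\Omega .
\end{equation}
Let $\wh\Gamma$ have vertices $(x,\omega)$, and let the lifts of $e$ join $(x,\omega)$ to $(x',\sigma_e\omega)$. At $(x,\omega)$, mark the lifts of the corners in $\omega_x$. By \eqref{perm}, one end of an edge of $\wh C$ is marked exactly when the other is. So the marked corners are the vertices of a union $D$ of components of $\wh C$. This union is even, and $(x,\omega)$ has type $\omega_x$.
\end{proof}

To compare such families, we discard the part of the cover that they do not visit.

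\begin{defn}\label{evenimm}
An \emph{even immersion of degree $n\ge1$} over $(\Gamma,C)$ consists of an even pair $(\Delta,D)$, an immersion $\Delta\to\Gamma$, and an $n$-sheeted cover $D\to C$, such that the two composite maps $D\to\Gamma$ agree, and distinct corners at a vertex of $\Delta$ have distinct images in $C$. Its \emph{size} is $|V(\Delta)|/n$. It is \emph{extremal} if no even immersion over $(\Gamma,C)$ has larger size.
\end{defn}

Thus $D$ is a union of components of $\Delta\times_\Gamma C$. A vertex of $\Delta$ above $x$ has a type as before, which is now a non-zero element of $Z_x$. A finite cover of an even immersion is an even immersion of the same size.

\begin{lemma}\label{extremal}
Every irreducible pair $(\Gamma,C)$ has an extremal even immersion.
\end{lemma}

\begin{proof}
No corner is a bridge, so each corner at $x$ lies in exactly half of the elements of $Z_x$. The set $D$ of Lemma \ref{uniform} therefore covers $C$ with constant positive degree. Together with its image in $\wh\Gamma$, it is an even immersion.

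Take a real variable $t_P\ge0$ for each vertex $x$ and each non-zero $P\in Z_x$. Impose the equations
\begin{align}
\sum_{P\ni c}t_P&=1&&\text{for each corner }c,\label{degree}\\
\sum_{r_h(P)=R}t_P&=\sum_{r_{h'}(P')=R}t_{P'}&&\text{for each edge $e$ and each non-zero $R\in Z_e$},\label{match}
\end{align}
where $h$ and $h'$ are the half-edges of $e$. An even immersion of degree $n$ gives a solution, in which $nt_P$ is the number of vertices of type $P$. Indeed, after multiplication by $n$, the sum in \eqref{degree} counts the preimages of $c$, and both sides of \eqref{match} count the edges of $\Delta$ above $e$ whose strands map onto $R$. The size is $\sum t_P$.

Conversely, take a rational solution and a common denominator $n$. Create $nt_P$ vertices of each type $P$. For each $e$ and $R$, equation \eqref{match} lets us match the vertices counted on the left with those counted on the right. Join matched vertices by edges above $e$. A vertex of type $P$ receives one half-edge above $h$ if $r_h(P)\ne0$, and none otherwise, so we obtain an immersion $\Delta\to\Gamma$. Give each vertex the corners in its type, and each edge the strands in its set $R$. These join up to form a cover $D\to C$, of degree $n$ by \eqref{degree}. Thus the solution comes from an even immersion.

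The solutions form a non-empty rational polytope, which is bounded by \eqref{degree}. So $\sum t_P$ attains its maximum at a rational point.
\end{proof}

\begin{thm}\label{surface}
Let $(\Delta,D)$ be an extremal even immersion over $(\Gamma,C)$, and let $(\Delta^*,D)$ be an unfolding of it. Then every Whitehead graph of $(\Delta^*,D)$ is a circle.
\end{thm}

\begin{proof}
These Whitehead graphs are connected, and all their valences are even and positive. If one of them is not a circle, it contains a circuit $P$ that omits at least one corner. Lemma \ref{uniform} gives a cover $(\wh\Delta^*,\wh D)$ of $(\Delta^*,D)$, with $d$ sheets say, and an even $D_0\subseteq\wh D$ having type $P$ at some vertex. Since $\wh D$ is even, so is $D_1=\wh D\smallsetminus D_0$. Both $D_0$ and $D_1$ pass through that vertex.

The cover $\wh\Delta^*$ is pulled back from a $d$-sheeted cover $\wh\Delta\to\Delta$, and then $\wh D=\wh\Delta\times_\Delta D$. Let $\Delta_i$ be the image of $D_i$ in $\wh\Delta$. Each pair $(\Delta_i,D_i)$ is even. The graphs $\Delta_0$ and $\Delta_1$ together contain every vertex of $\wh\Delta$, and they share at least one. So, if $(\Delta,D)$ has degree $n$, the disjoint union
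\[
(\Delta_0\sqcup\Delta_1,\ D_0\sqcup D_1)
\]
is an even immersion over $(\Gamma,C)$ of degree $dn$ with more than $d\,|V(\Delta)|$ vertices. This contradicts extremality.
\end{proof}

\section{Computing the virtual Betti numbers}

\subsection{Groups with a cyclic hierarchy}
We first glue the surfaces of Section \ref{surfaces} across a single edge group.

\begin{prop}\label{oneedge}
Let $G$ be an amalgam of two finitely generated free groups, or an HNN extension of one, over a cyclic subgroup. If the cyclic subgroups of $G$ are separable, then $G$ is free, or $G$ is a surface group, or $\vb_2(G)=\infty$.
\end{prop}

\begin{proof}
If the edge group is trivial, then $G$ is free. Otherwise $G=\pi_1X$, where $X$ is a graph $\Gamma$ with one annulus attached along an immersion of two circles $C=C^+\sqcup C^-$.

\smallskip
\emph{Step 1: reduction to an irreducible pair.}
Replace $\Gamma$ by the image of $C$, and then by an unfolding. This replaces $G$ by a free factor whose complement is a free group. By Lemma \ref{split} it suffices to treat this factor, so we assume that $(\Gamma,C)$ is a reduced pair.

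If the pair is not irreducible, then by Lemma \ref{reduced} one of $C^\pm$ maps homeomorphically onto a component of $\Gamma$ that the other misses. Then $X$ deformation retracts onto a graph, and $G$ is free. If all Whitehead graphs are circles, then $G$ is a surface group. We therefore assume that $(\Gamma,C)$ is irreducible and that some Whitehead graph is not a circle, and prove that $\vb_2(G)=\infty$.

\smallskip
\emph{Step 2: a finite cover of $X$.}
Let $(\Delta,D)$ be an extremal even immersion over $(\Gamma,C)$. Extend $\Delta\to\Gamma$ to a finite cover $\wh\Gamma\to\Gamma$, as in \cite{Sta}: add vertices until all fibres have the same size, and complete the partial bijection above each edge to a bijection. Then $D$ is a union of components of $\wh C$.

Let $m$ be a common multiple of the degrees with which the components of $\wh C$ cover $C^\pm$. By \eqref{order}, $X$ has a finite regular cover in which the core of the annulus lifts with degree $d$ divisible by $m$. Pull $\wh\Gamma$, $\wh C$, $\Delta$ and $D$ back along this cover, keeping their names. The even immersion $(\Delta,D)$ is still extremal. A component of $\wh C$ of degree $j$ has been replaced by components of degree $\operatorname{lcm}(j,d)=d$.

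Both $D$ and $\wh C$ have constant degree over $C$. Hence $D$ has as many components above $C^+$ as above $C^-$, and the same holds for $\wh C\smallsetminus D$. Match the components above $C^+$ with those above $C^-$, so that components of $D$ are matched with each other. Join each matched pair by a $d$-fold cover of the annulus. The result is a finite cover $\wh X\to X$.

Let $Y\subseteq\wh X$ consist of $\wh\Gamma$ and the annuli attached along $D$. By Theorem \ref{surface}, attaching these annuli to an unfolding of $(\Delta,D)$ gives a closed surface $\Sigma$. By Lemma \ref{unfold}, $Y$ is homotopy equivalent to $\Sigma$ with vertices and arcs added. Thus, for each component of $Y$ that meets $\Delta$, the fundamental group has a surface group as a free factor. The other components of $Y$ are components of $\wh\Gamma$.

\smallskip
\emph{Step 3: a proper vertex group with homology.}
Let $Y_0$ be a component of $Y$ meeting $\Delta$, and let $\wh X_0$ be the component of $\wh X$ containing it. Since $\pi_1Y_0$ retracts onto a surface group, $\vb_2(\pi_1Y_0)>0$. The annuli of $\wh X_0$ outside $Y$ give a cyclic splitting of $\pi_1\wh X_0$, whose vertex spaces are components of $Y$. By Lemma \ref{split}, it remains to show that $\pi_1Y_0\ne\pi_1\wh X_0$.

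This splitting has at least one edge. Otherwise $\wh\Gamma\cap\wh X_0$ would be a union of components of $\Delta$ having exactly the Whitehead graphs of $(\Gamma,C)$. These components would be unchanged by unfolding, so by Theorem \ref{surface} all Whitehead graphs of $(\Gamma,C)$ would be circles.

Suppose that $\pi_1Y_0=\pi_1\wh X_0$. Then the underlying graph of the splitting is a tree, and at any leaf $Y_1\ne Y_0$ the vertex group equals the edge group. As $\pi_1Y_1$ is cyclic, $Y_1$ is a component of $\wh\Gamma$ that misses $\Delta$. It receives just one circle of $\wh C$, and this circle generates $\pi_1Y_1$. An immersed circle generating the fundamental group of a graph is embedded. So the Whitehead graphs of $Y_1$ are single edges, contradicting irreducibility.
\end{proof}

\begin{thm}[Theorem \ref{hier}]\label{hier2}
A group $G\in\Hier$ whose cyclic subgroups are separable is free, or is a surface group, or has $\vb_2(G)=\infty$.
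\end{thm}

\begin{proof}
We induct on the number of amalgams and HNN extensions used to build $G$, and consider the last one. If its vertex groups are free, apply Proposition \ref{oneedge}. Otherwise, by induction, some vertex group $A$ is a surface group or has $\vb_2(A)=\infty$. Lemma \ref{split} gives $G=A$ or $\vb_2(G)=\infty$.
\end{proof}

\subsection{Residually free groups with abelian subgroups}

\begin{prop}\label{abelian}
Let $G$ be a non-abelian, finitely generated, residually free group containing $\Z^n$, where $n\ge1$. Then $\vb_n^k(G)=\infty$ for every field $k$.
\end{prop}

\begin{proof}
Some copy $A$ of $\Z^n$ contains a non-central element $a$. Indeed, $G$ is torsion-free, so a central copy of $\Z^n$ and a non-central element $a$ generate a free abelian group of rank at least $n$, in which we can choose $A$.

Let $F$ be free of rank two. Choose $g\in G$ and $f_1\colon G\to F$ with $f_1([a,g])\ne1$. Abelian subgroups of $F$ are cyclic, so $A\cap\ker f_1$ has rank $n-1$. If $n>1$, choose $f_2\colon G\to F$ non-trivial on this kernel, and continue. We obtain $f_1,\dots,f_n$ such that each $f_j(A)$ is infinite cyclic and $(f_1,\dots,f_n)$ is injective on $A$.

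Fix $m\geq 1$, and put $A_i=g^iAg^{-i}$ for $1\le i\le m$. A generator of $f_1(A)$ does not commute with $f_1(g)$, so these two elements freely generate a free group. Hence $f_1(A_1),\dots,f_1(A_m)$ generate their free product. By Theorem \ref{hall}, each $f_j(A_i)$ is a retract of a finite-index subgroup $F_{ij}\le F$. For $j=1$ we apply that theorem to the free product, so that $F_{i1}$ contains every $f_1(A_l)$ and the retraction kills those with $l\ne i$.

Let $H=\bigcap_{i,j}f_j^{-1}(F_{ij})$, which has finite index in $G$, and let $B_i=A_i\cap H\cong\Z^n$. Composing the $f_j$ with the retractions gives homomorphisms
\[
\rho_i\colon H\longrightarrow f_1(A_i)\times\dots\times f_n(A_i)\cong\Z^n .
\]
The map $\rho_i$ is injective on $B_i$, and its first coordinate vanishes on $B_l$ for $l\ne i$. Therefore the composite
\[
\Z^m=\bigoplus_lH_n(B_l;\Z)\longrightarrow H_n(H;\Z)\longrightarrow\bigoplus_iH_n(\Z^n;\Z)=\Z^m
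\]
is diagonal with non-zero diagonal entries. So $H_n(H;\Z)$ has a quotient isomorphic to $\Z^m$, and $b_n^k(H)\ge m$ by the universal coefficient theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Free groups have $\vb_2^k=0$, surface groups have $\vb_2^k=1$, and $\vb_n^k(\Z^d)=\binom dn$. The values $0$, $1$ and $\binom d2$ for $d\ge3$ are all distinct. Also $\vb_n^k(G)=0$ whenever $\cd(G)<n$. So Theorem \ref{main} amounts to the following statement.

\begin{thm}[Theorem \ref{main}]\label{main2}
Let $k$ be a field.
\begin{enumerate}
\item If $G$ is an HGFC-group or a finitely generated residually free group, and is not free, free abelian or a surface group, then $\vb_2^k(G)=\infty$.
\item If $G$ is a non-abelian limit group and $3\le n\le\cd(G)$, then $\vb_n^k(G)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $G$ is residually free and contains $\Z^2$, apply Proposition \ref{abelian}. If $G$ is residually free and does not contain $\Z^2$, then it is a limit group by Theorem \ref{baumslag}, and its building blocks in Theorem \ref{sela} are cyclic. So $G\in\Hier$, and its cyclic subgroups are separable by Lemma \ref{rfsep}. An HGFC-group has the same two properties, by definition and by Theorem \ref{wise}.

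In these last two cases Theorem \ref{hier2} gives $\vb_2(G)=\infty$. Groups in $\Hier$ are finitely presented, so $H_2(H;\Z)$ is finitely generated for every finite-index $H\le G$. Hence $b_2^k(H)\ge b_2(H)$, and $\vb_2^k(G)=\infty$.

(2) An amalgam or HNN extension over a cyclic subgroup has cohomological dimension at most the maximum of $2$ and the dimensions of its vertex groups. So one of the free abelian building blocks in Theorem \ref{sela} has rank at least $n$, and Proposition \ref{abelian} applies.
\end{proof}

\section{Further remarks}

\begin{rmk}
Steps 1 and 2 of Proposition \ref{oneedge} exhibit a surface subgroup whenever $G$ is not free. By the induction in Theorem \ref{hier2}, every non-free group in $\Hier$ with separable cyclic subgroups contains a surface group. This recovers Wilton's theorem that one-ended HGFC-groups and limit groups have surface subgroups \cite{Wil18}.
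\end{rmk}

\begin{rmk}
The separability hypothesis in Theorem \ref{hier} cannot be dropped. The group $\mathrm{BS}(1,2)$ lies in $\Hier$ and is not free, but has $\vb_2=0$. Section \ref{surfaces} still applies to its graph pair; what fails is the equalisation of degrees in Step 2.
\end{rmk}

\begin{rmk}
Theorem \ref{surface} produces a surface only after unfolding, and the map $\Delta^*\to\Gamma$ need not be an immersion. So the argument does not settle the Tiling Conjecture of Kim and Wilton \cite{KW}, which asks for an immersed surface when the words have minimal length. See \cite{KO,LT} for partial results on that conjecture.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Arz} G.~N. Arzhantseva, \emph{On quasiconvex subgroups of word hyperbolic groups}, Geom. Dedicata 87 (2001), 191--208.

\bibitem{BB} B.~Baumslag, \emph{Residually free groups}, Proc. London Math. Soc. (3) 17 (1967), 402--418.

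\bibitem{GB} G.~Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. 106 (1963), 193--209.

\bibitem{BW} M.~R. Bridson and H.~Wilton, \emph{Subgroup separability in residually free groups}, Math. Z. 260 (2008), 25--30.

\bibitem{Cal08} D.~Calegari, \emph{Surface subgroups from homology}, Geom. Topol. 12 (2008), 1995--2007.

\bibitem{Cal09} D.~Calegari, \emph{Stable commutator length is rational in free groups}, J. Amer. Math. Soc. 22 (2009), 941--961.

\bibitem{FM} J.~Fruchter and I.~Morales, \emph{Virtual homology of limit groups and profinite rigidity of direct products}, arXiv:2209.14925.

\bibitem{GJ} A.~Garrido and A.~Jaikin-Zapirain, \emph{Free factors and profinite completions}, Int. Math. Res. Not. IMRN (2023).

\bibitem{Gui} V.~Guirardel, \emph{Limit groups and groups acting freely on $\mathbb{R}^n$-trees}, Geom. Topol. 8 (2004), 1427--1470.

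\bibitem{HagWise} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{Hall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

\bibitem{HsuWise} T.~Hsu and D.~T. Wise, \emph{Cubulating graphs of free groups with cyclic edge groups}, Amer. J. Math. 132 (2010), 1153--1188.

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Irreducible affine varieties over a free group. II}, J. Algebra 200 (1998), 517--570.

\bibitem{KO} S.-h. Kim and S.-i. Oum, \emph{Hyperbolic surface subgroups of one-ended doubles of free groups}, J. Topol. 7 (2014), 927--947.

\bibitem{KW} S.-h. Kim and H.~Wilton, \emph{Polygonal words in free groups}, Q. J. Math. 63 (2012), 399--421.

\bibitem{LT} H.~Le and H.~Tran, \emph{Surface subgroups of Baumslag doubles along short words}, arXiv:2609.21191.

\bibitem{LW} L.~Louder and H.~Wilton, \emph{Uniform negative immersions and the coherence of one-relator groups}, Invent. Math. 236 (2024), 673--712.

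\bibitem{Sela} Z.~Sela, \emph{Diophantine geometry over groups. I. Makanin--Razborov diagrams}, Publ. Math. Inst. Hautes \'Etudes Sci. 93 (2001), 31--105.

\bibitem{Sta} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{Whi} J.~H.~C. Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. (2) 41 (1936), 48--56.

\bibitem{Wil08} H.~Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct. Anal. 18 (2008), 271--303.

\bibitem{Wil12} H.~Wilton, \emph{One-ended subgroups of graphs of free groups with cyclic edge groups}, Geom. Topol. 16 (2012), 665--683.

\bibitem{Wil18} H.~Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. 31 (2018), 893--919.

\bibitem{Wise} D.~T. Wise, \emph{Subgroup separability of graphs of free groups with cyclic edge groups}, Q. J. Math. 51 (2000), 107--129.

\end{thebibliography}

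\end{document}
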